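# Common Information Dimension of Sources on Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The common information dimension (CID) counts the real numbers that separate terminals must share in order to simulate dependent random vectors. It is known for Gaussian sources and linear functions. For two Gaussian sources, it is also the growth rate of Wyner's common information under fine quantization. We determine both quantities for any number of sources with a regular density on a manifold. Each is the least total weight of a frame of vector fields, subject to linear inequalities read off from the Lie brackets. Weights in $\{0,1\}$ give the CID of an analytic source with respect to piecewise smooth functions. Weights in $[0,1]$ give the growth rate of Wyner's common information, and of the common entropy, on a smooth manifold. On linear supports both reduce to the known rank formula. In general they differ, and the growth rate can be fractional even for two sources.

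## I. Introduction

Terminals that simulate dependent random vectors $X_1,\dots,X_n$ without communicating need shared randomness. Wyner's common information [2] and the common entropy [3] measure it in bits, and both can be infinite when the joint law is singular. Li, Hanna, Diggavi and Fragouli [1] proposed to count dimensions instead. For Gaussian sources and linear functions they proved that the CID is

$$\sum_{i=1}^n \operatorname{rank}\mathbf\Sigma_{-i}-(n-1)\operatorname{rank}\mathbf\Sigma, \tag{1}$$

where $\mathbf\Sigma$ is the joint covariance and $\mathbf\Sigma_{-i}$ omits source $i$ [1, Thms. 1, 2]. For two Gaussian sources quantized with step $1/m$, they showed that Wyner's common information is asymptotic to (1) times $\log m$ [1, Thm. 6]. They asked about other function classes, other distributions, and Wyner's quantity for more than two sources.

An example shows what changes on a curved support. Three terminals hold real numbers $U_1,U_2,U_3$, and each pair also holds two random numbers that sum to $U_iU_j$. For exact simulation, the terminals can share one number per pair and two of the $U_i$, five numbers in all. At precision $1/m$ they can instead share the first half of the digits of every $U_i$, since the product of two unshared remainders is then $O(1/m)$. This suggests a cost of $4.5\log m$ bits. Our theorems show that both values are optimal.

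**Contributions.**

- We compute the CID of sources on analytic manifolds with respect to piecewise analytic or piecewise $C^1$ functions (Theorem 1). In particular, nonlinear smooth functions cannot improve on (1) for Gaussian sources.
- We compute the growth rate of Wyner's common information and of the common entropy for any number of sources on any smooth manifold (Theorem 2). The formula is the linear programming relaxation of the formula for the CID.
- We deduce that (1) is the growth rate for any number of sources with a linear support, Gaussian or not. We also give a closed form for two sources on a hypersurface.
- We show that the growth rate need not equal the CID. For one pair of sources they are $14/3$ and $5$. We also show that our continuity assumption on the density cannot be dropped.

**Paper organization.** Section II reviews earlier work and Section III gives the definitions. Section IV treats the CID, and Section V its relation to Wyner's common information. Section VI contains examples and Section VII open questions. The longer proofs are in the Appendix.

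## II. Related Work and Preliminaries

### A. Common Information

Wyner's common information is $\inf I(X_1,\dots,X_n;W)$, taken over all $W$ that make the sources conditionally independent. The common entropy is $\inf H(W)$ over the same $W$, so it is at least as large.

For nonsingular Gaussian scalars, Wyner's quantity is given by a log-determinant program [4]. Exact common information for Gaussian pairs is studied in [5], and computational hardness for finite alphabets in [6]. Li and El Gamal [7] bounded the common entropy of log-concave densities by a dyadic decomposition, a variant of which we use. To our knowledge, the CID and the growth rate have been computed only in the Gaussian cases of [1].

The converse in [1, Thm. 6] uses mutual information, which is not tight on curved supports. We bound the size of product sets instead, as in the rectangle method of communication complexity. Our coding scheme uses soft covering, which goes back to [2]. As in [1], it treats points near cell boundaries separately.

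### B. Geometric Tools

Our frames describe Lie filtrations in the sense of Tanaka [8]. The boxes built from them adapt the constructions of Nagel, Stein and Wainger [9] and Bellaïche [10].

The closest analytic work is that of Gressman [11]. He characterizes the best-behaved Radon-like transforms by semistability of a Lie bracket modulo two fibrations, and his use of invariant theory to bound volumes is a model for Lemma 5. Here no nondegeneracy is assumed. We show that an optimal filtration is automatically semistable, with brackets of all orders taken into account.

We use three published results.

**(T1) Yomdin–Gromov parametrization [12].** A subset of $[0,1]^d$ defined by at most $N'$ polynomial inequalities of degree at most $N'$ is the union of the images of $O_{d,N,N'}(1)$ maps $(0,1)^j\to[0,1]^d$, $j\le d$, whose derivatives of order at most $N$ are bounded by $1$.

**(T2) Hilbert–Mumford–Kempf criterion [13, Thm. 4.2].** Let a connected reductive group over a field $\mathbb K$ of characteristic zero act linearly, and let $S$ be an invariant subspace. For a $\mathbb K$-point $\xi$, either some invariant polynomial vanishes on $S$ but not at $\xi$, or a one-parameter subgroup defined over $\mathbb K$ drives $\xi$ to a point of $S$. This form also uses that invariants separate disjoint closed invariant sets.

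**(T3) Cell decomposition [14].** Semialgebraic sets and globally subanalytic sets decompose into finitely many connected analytic cells, uniformly in families. Maps in either class are analytic on the cells of such a decomposition, and families of nonempty sets have selections in the same class.

## III. Notation and Definitions

**Notation.** Let $X=(X_1,\dots,X_n)$, with $X_i\in\mathbb R^{d_i}$ and $D=\sum_i d_i$. We assume that $X$ has a density $f$ with respect to volume on an embedded $C^\infty$ submanifold $M\subset\mathbb R^D$ of dimension $k\ge1$. Scalar coordinates that are constant on $M$ play no role and are deleted.

We write $x_i$ for the $i$th block of coordinates. A *rectangle* is a set $A_1\times\dots\times A_n$ with $A_i\subset\mathbb R^{d_i}$. The *private directions* of source $i$ at $p\in M$ are

$$\mathcal V_i(p)=\{v\in T_pM:\ dx_j(v)=0\text{ for all }j\ne i\}.$$

A function is *flat* at $p$ if its Taylor series at $p$ is zero.

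**Definition 1 ([1]).** For a class $\mathcal F$ of functions, the CID $d_{\mathcal F}(X)$ is the least $d_W$ for which there are a map $g\in\mathcal F$ into $\mathbb R^{d_W}$ and a discrete $V$ with $H(V)<\infty$ such that $X_1,\dots,X_n$ are conditionally independent given $V$ and $W=g(X)$.

Let $\mathcal F_1$ be the class of maps that are $C^1$ on some open subset of $M$ of full measure. When $M$ is analytic, define $\mathcal F_\omega$ in the same way with analytic maps.

**Definition 2.** Let $Z_1,\dots,Z_k$ be smooth vector fields that form a basis of $TM$ near $p$, and write $[Z_a,Z_b]=\sum_c\Gamma_{ab}^cZ_c$. Give each field a label $\ell(a)\in\{0,\dots,n\}$ and a weight $w_a\in[0,1]$, with $w_a=1$ if $\ell(a)=0$. This is a **weighted frame at $p$** if the following functions are flat at $p$:

- **(F1)** $Z_ax_j$, whenever $\ell(a)\notin\{0,j\}$;
- **(F2)** $\Gamma_{ab}^c$, whenever $w_c>w_a+w_b$.

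Its *cost* is $|w|=\sum_aw_a$. It is *complete* at $p$ if, for each $i\ge1$, the fields with label $i$ span $\mathcal V_i(p)$.

Informally, $w_a$ is the fraction of the digits in direction $Z_a$ that the terminals share. A field with label $i\geq1$ moves only source $i$.

**Definition 3.** Let $\lambda(p)$ be the least cost of a weighted frame at $p$. If $M$ is analytic, let $\kappa(p)$ be the least cost of an analytic weighted frame at $p$ with all weights in $\{0,1\}$.

For fixed fields and labels, the best weights solve the linear program

$$\min\sum_a w_a\quad\text{subject to}\quad w_c\le w_a+w_b\ \text{ whenever }\Gamma_{ab}^c\text{ is not flat}, \tag{2}$$

with $0\le w_a\le1$, and $w_a=1$ for label $0$. For each $k$ there are finitely many such programs. Hence $\lambda(p)$ is attained and lies in a finite set of rationals. Clearly $\lambda\le\kappa$.

## IV. CID for Analytic Sources

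### A. Main Results

**Theorem 1.** *Let $M$ be analytic, let $f$ be positive and locally Lipschitz, and put $\kappa^*=\operatorname{ess\,sup}\kappa$. Then $d_{\mathcal F}(X)\ge\kappa^*$ for every $\mathcal F\subset\mathcal F_1$. If $\mathcal F_\omega\subset\mathcal F\subset\mathcal F_1$ and $\kappa^*\ge1$, then*

$$d_{\mathcal F}(X)=\kappa^*.$$

If $\kappa^*=0$, the proof gives $d_{\mathcal F_\omega}\le1$. By definition, the value is then $0$ exactly when the common entropy is finite.

**Corollary 1.** *If $M$ is open in an affine subspace, then $\lambda=\kappa=k-\sum_i\dim\mathcal V_i$. This equals (1) when the covariance exists. For Gaussian sources, (1) is the CID for every class $\mathcal F\subset\mathcal F_1$ that contains the linear maps.*

*Proof.* At most $\sum_i\dim\mathcal V_i$ weights can be below $1$. Constant vector fields commute, so we may give weight $0$ to a basis of every $\mathcal V_i$. Moreover, $k=\operatorname{rank}\mathbf\Sigma$ and $\dim\mathcal V_i=\operatorname{rank}\mathbf\Sigma-\operatorname{rank}\mathbf\Sigma_{-i}$. The last claim follows from Theorem 1 and the linear construction in [1, Thm. 2]. ∎

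### B. Proof of Theorem 1

A *product chart of codimension $c$* is an analytic chart of $M$ of the form

$$\Phi(t,z)=\big(\phi_1(t,z^{(1)}),\dots,\phi_n(t,z^{(n)})\big),\qquad t\in\mathbb R^c. \tag{3}$$

**Lemma 1.** *The least codimension of a product chart at $p$ is $\kappa(p)$.*

*Proof.* The coordinate fields of a product chart form a weighted frame, with weight $0$ for $z$ and weight $1$ for $t$.

Conversely, in an analytic frame with weights in $\{0,1\}$, the fields of weight $0$ span an involutive distribution $\bigoplus_i\mathcal D_i$ with $\mathcal D_i\subset\mathcal V_i$. By the Frobenius theorem it equals $\ker dt$ for an analytic submersion $t$ to $\mathbb R^{|w|}$. Choose a linear function $z^{(i)}$ of $x_i$ that is an isomorphism on $\mathcal D_i(p)$. Then $(t,z)$ is a chart in which the fields $\partial/\partial z^{(j)}$ lie in $\mathcal D_j$. Thus $x_i$ depends only on $(t,z^{(i)})$. ∎

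The next lemma is proved in Appendix A.

**Lemma 2.** *There is an open set $M^\circ\subset M$ of full measure on which $\kappa$ is locally constant, with the following property. Each $p\in M^\circ$ has a cube neighborhood $Q\subset\mathbb R^D$ such that every rectangle contained in $M\cap Q$ has Hausdorff dimension at most $k-\kappa(p)$.*

*Lower bound.* Let $(V,W=g(X))$ be admissible, with $g\in\mathcal F_1$. Choose $p\in M^\circ$ with $\kappa(p)=\kappa^*$, and a cube $Q$ as in Lemma 2 in which $M$ is closed. Choose an open $U\subset M\cap Q$ on which $g$ is $C^1$ with constant rank $r\le d_W$. After shrinking $U$, it has coordinates $(s,s')\in\mathbb R^r\times\mathbb R^{k-r}$ in which $g$ is an injective function of $s$.

Fix $v$ with $\mathbb P(V=v,X\in U)>0$. Given this event, $X$ has a density. Given also $W$, the vector $s'$ therefore has a density on $\mathbb R^{k-r}$.

On the other hand, the law of $X$ given $(V,W)$ is almost surely a product measure carried by $M$. Its support meets $Q$ in a rectangle contained in $M$. Lemma 2 gives $k-r\le k-\kappa^*$, so $d_W\ge\kappa^*$.

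*Upper bound.* Up to a null set, $M^\circ$ is a countable disjoint union of open coordinate cubes of product charts of codimension at most $\kappa^*$. Rescale each cube to $(0,1)^k$. If the cubes are small enough, the conditional density $h$ on each of them is $1$-Lipschitz in the maximum norm.

On cube number $j$, put $W=(t,0,\dots,0)+(2j,0,\dots,0)\in\mathbb R^{\max(\kappa^*,1)}$. This map lies in $\mathcal F_\omega$ and determines $j$ and $t$.

Let $h_l$ equal the infimum of $h$ on each dyadic subcube of side $2^{-l}$, and put $h_{-1}=0$. Then $h=\sum_{l\ge0}(h_l-h_{l-1})$. Layer $l$ has mass at most $2^{1-l}$ and is a mixture of $2^{kl}$ uniform laws on subcubes. Let $V$ be the index of the layer and subcube in this mixture. Then $H(V)<\infty$. Given $(V,W)$, the vectors $z^{(i)}$ are independent, and by (3) so are the $X_i$. ∎

## V. The Relation between CID and Wyner's Common Information

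### A. Problem Statement

Let $\langle X\rangle_m=\lfloor mX\rfloor/m$, taken coordinatewise. Let $C_m$ and $G_m$ be Wyner's common information and the common entropy of $\langle X_1\rangle_m,\dots,\langle X_n\rangle_m$. The quantized law must be reproduced exactly. We assume:

- **(A1)** $H(\langle X\rangle_1)<\infty$;
- **(A2)** $f$ is continuous at almost every point of $M$;
- **(A3)** each scalar coordinate of $X$ has a density on $\mathbb R$.

Finite second moments imply (A1). On a connected analytic manifold (A3) is automatic, because a nonconstant analytic function has a null critical set.

### B. Asymptotic Behavior of Wyner's Common Information

**Theorem 2.** *Under (A1)–(A3), for any number of sources and any smooth $M$,*

$$\lim_{m\to\infty}\frac{C_m}{\log m}=\lim_{m\to\infty}\frac{G_m}{\log m}=\mathbb E\,\lambda(X).$$

*If $M$ is connected and analytic, then $\lambda$ is almost everywhere equal to one rational number, so the limit does not depend on $f$. This value is attained by a complete frame of meromorphic vector fields.*

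*Proof outline.* A frame of cost $|w|$ produces rectangles of volume about $\delta^{D-k+|w|}$ within distance $\delta$ of $M$ (Lemma 4). A random family of them simulates the quantized source.

The converse must exclude larger rectangles of arbitrary shape. By (T2), the brackets of a cheapest frame are semistable, since a destabilizing direction would give a cheaper frame (Lemma 3). We parametrize an arbitrary rectangle near $M$ by polynomials and pull the frame back. The structure equations bound the brackets in the resulting metric, and semistability turns this into a volume bound (Lemma 5). The full proof is in Appendices B–E. ∎

Theorem 2 and Corollary 1 give the following extension of [1, Thm. 6].

**Corollary 2.** *Suppose $X$ has finite second moments and an almost everywhere continuous density on an affine subspace. Then, for every $n$, both $C_m/\log m$ and $G_m/\log m$ converge to (1).*

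**Corollary 3.** *Let $n=2$ and let $M$ be a connected analytic hypersurface $\{P=0\}$ on which $\nabla_{x_1}P$ and $\nabla_{x_2}P$ do not vanish. Let $\rho$ be the generic rank of the mixed Hessian $\partial_{x_1}\partial_{x_2}P$ on $\mathcal V_1\times\mathcal V_2$. Then $\lambda=1+\rho$ almost everywhere.*

*Proof.* The distribution $\mathcal V=\mathcal V_1\oplus\mathcal V_2$ is the kernel of $\alpha=d_{x_1}P|_M$. The form $d\alpha|_{\mathcal V}$ has generic rank $2\rho$. Its kernel $\mathcal K$ splits along $\mathcal V_1\oplus\mathcal V_2$, is involutive, and satisfies $[\mathcal K,\mathcal V]\subset\mathcal V$. Give weight $0$ to $\mathcal K$, weight $1/2$ to the remaining $2\rho$ private directions, and weight $1$ to the last direction. The cost is $1+\rho$.

Conversely, a complete frame contains $\rho$ disjoint pairs of private fields with $d\alpha(Z_a,Z_b)\ne0$. Each such bracket leaves $\mathcal V$, so $w_a+w_b\ge1$. ∎

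The rank of a mixed Hessian also appears in Abelson's lower bound for distributed computation [15].

**Proposition 1.** *Theorem 2 fails without (A2), even for a bounded density on the unit square.*

*Proof.* Here $\lambda=0$. For each $j\ge10$, mark every dyadic square of side $2^{-j}$ independently with probability $j^{-2}$. The expected marked area is less than $1/9$. With $s=3j^3$, the probability that some $s$ rows and $s$ columns at level $j$ have no marked square in their product is at most $2^{2js}e^{-s^2/j^2}\le e^{-js}$. So some marking has area at most $1/2$ and has no such product at any level.

Let $X$ be uniform on the unmarked set, and take $m=2^j$. Then $H(\langle X\rangle_m)\ge2j-1$, while every rectangle in the support of $\langle X\rangle_m$ has at most $3j^32^j$ cells. Hence $C_m\ge j-O(\log j)$. ∎

## VI. Examples

### A. Shared Products on a Graph

Take a graph on $\{1,\dots,n\}$ with nonempty edge set $E$. Let $X_i=(U_i,(S_{ij})_{j\sim i})$, where $S_{ij}+S_{ji}=U_iU_j$. The $U_i$ and one $S_{ij}$ per edge are independent standard Gaussians.

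The space $\mathcal V_i$ is spanned by $Z_i=\partial_{U_i}+\sum_{j\sim i}U_j\partial_{S_{ij}}$. For adjacent vertices, $[Z_i,Z_j]=\partial_{S_{ji}}-\partial_{S_{ij}}$. These $|E|$ brackets complete the $Z_i$ to a frame, and all other brackets vanish. The constraints are therefore $w_i+w_j\ge1$ on the edges, and

$$d_{\mathcal F_1}(X)=|E|+\tau,\qquad \lim_{m\to\infty}\frac{C_m}{\log m}=|E|+\tau^*,$$

where $\tau$ and $\tau^*$ are the vertex cover number and the fractional vertex cover number. The triangle gives $5$ and $9/2$. In particular, computing the CID is NP-hard already for quadratic functions of Gaussian variables.

### B. Two Sources with a Fractional Rate

Consider the Lie algebra with basis $u_1,u_2,t,v_1,v_2,s,y_1,y_2$ and nonzero brackets

$$[u_1,u_2]=t,\quad [v_1,v_2]=s,\quad [u_1,v_1]=[u_2,v_2]=t+s,$$
$$[s,u_1]=y_1,\quad[s,u_2]=y_2,\quad [t,v_1]=y_2,\quad [t,v_2]=-y_1.$$

The Jacobi identity needs checking only on the four triples from $u_1,u_2,v_1,v_2$, where it holds. In the simply connected group, let $H_1,H_2$ be the subgroups with Lie algebras $\langle u_1,u_2,t\rangle$ and $\langle v_1,v_2,s\rangle$. Let $g$ be uniform in a small ball, and put $X=(gH_2,gH_1)\in\mathbb R^5\times\mathbb R^5$. Then $\mathcal V_1,\mathcal V_2$ are the left-invariant distributions of these two subalgebras.

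Give weight $1/3$ to the $u$'s and $v$'s, weight $2/3$ to $s$ and $t$, and weight $1$ to the $y$'s. This is a weighted frame of cost $14/3$.

Now take any complete meromorphic frame, near a generic point, and filter $TM$ by its weights. Let $\alpha_1\le\alpha_2$ be the induced weights on $\langle u_1,u_2\rangle$, and $\beta$ the induced weight on $\mathcal V_1/\langle u_1,u_2\rangle$. Define $\alpha_1',\alpha_2',\beta'$ likewise for $\mathcal V_2$. The cost is $2$ plus the sum of these six numbers.

The relation $[u_1,u_2]=t$ forces $\beta\le\alpha_1+\alpha_2$. A nonzero section of $\langle u_1,u_2\rangle$, bracketed with a section of $\mathcal V_2$ outside $\langle v_1,v_2\rangle$, leaves $\mathcal V_1\oplus\mathcal V_2$. This forces $\alpha_1+\beta'\ge1$. Therefore

$$\alpha_1+\alpha_2\ge\max\{\beta,\,2(1-\beta')\}\ge\tfrac13\beta+\tfrac43(1-\beta').$$

Adding the symmetric inequality shows that the cost is at least $14/3$.

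Thus the growth rate is $14/3$. The CID is $5$, because $\kappa\ge\lambda$ is an integer and $\mathcal V_1$ is involutive of codimension $5$.

## VII. Conclusions and Open Questions

The CID and the growth rate of Wyner's common information are the integral and fractional optima of one problem about Lie brackets. They agree on linear supports, which explains the Gaussian identity in [1], and they differ in general.

We have not determined the $o(\log m)$ term in Theorem 2, or the CID on smooth manifolds that are not analytic. We also do not know whether $\lambda$ can be computed efficiently for polynomial sources, since the minimization is over frames as well as weights.

## Appendix

### A. Proof of Lemma 2

Work in a closed cube $Q_1\times\dots\times Q_n$ in which $M=\{P=0\}$, with $P$ real-valued and analytic near the cube. Every nonempty rectangle in this part of $M$ lies in a maximal one. The factors of a maximal rectangle satisfy

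$$A_i=\{x_i\in Q_i:\ P(x_i,y)=0\text{ for all }y\in\textstyle\prod_{j\ne i}A_j\}.$$

A bounded number of these equations suffices. Indeed, suppose a bounded number have been chosen. By (T3), their zero set is a union of boundedly many connected analytic cells. For each cell not contained in $A_i$, add an equation that does not vanish identically on it. This lowers the largest dimension of a cell not contained in $A_i$. After $d_i+1$ rounds, the zero set is $A_i$.

All maximal rectangles therefore belong to one globally subanalytic family of rectangles in $M$. Apply (T3) to each factor, with a common decomposition of the parameter space. We obtain finitely many analytic, globally subanalytic maps $\Phi(t,z)$ into $M$, of the form (3) but with $t$ of any dimension. Each is an embedding in $z$, and each maximal rectangle is a finite union of slices $\Phi(t,\cdot)$.

Let $r(p)$ be the largest dimension of a slice through $p$. Remove the closures of the critical values of the maps $\Phi$ and of the discontinuities of $r$. By Sard's theorem and (T3), what remains is an open set of full measure.

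At a remaining point $p$, the map that attains $r(p)$ is a submersion. Restricting $t$ to a suitable affine subspace gives a product chart, so $\kappa(p)\le k-r(p)$. Near $p$, every rectangle in $M$ is covered by finitely many slices of dimension at most $r(p)$. Applying this to a slice of an optimal product chart gives $\kappa(p)\ge k-r(p)$. Countably many cubes cover $M$, which finishes the proof. ∎

### B. Cheapest Frames Are Semistable

Fix $0<\eta<1/2$. An *$\eta$-frame on a set $E$* is defined near $E$, has weights in $[\eta,1]$, is complete on $E$, and makes the functions in (F1) and (F2) vanish on $E$. A smooth function that vanishes on $E$ is flat at every density point of $E$. So an $\eta$-frame is a weighted frame at those points.

Let $T$ be the bilinear map with coefficients $\Gamma_{ab}^c$ when $w_c=w_a+w_b$, and zero otherwise. For an invertible matrix $g$, put $T^g=g^{-1}T(g\,\cdot,g\,\cdot)$.

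Let $\mathsf G$ be the group of invertible matrices that mix only indices with the same label and the same weight, and that fix the indices of label $0$. Let $g_-$ and $g_+$ be the blocks of $g$ of weights $\eta$ and $1$. Following King's treatment of characters [16], let $\mathsf G$ act by

$$(T,\mathbf A,\mathbf B,y)\cdot g=(T^g,\ \mathbf Ag_-,\ g_+^{-1}\mathbf B,\ y/\det g).$$

Apply (T2) to $(T,\mathbf I,\mathbf I,1)$ and the subspace $\{y=0\}$. One of two cases occurs.

**(a) Semistable.** There is an invariant $J(T,\mathbf A,\mathbf B)y^e$ with rational coefficients and $e\ge1$ that is nonzero at our point. It satisfies

$$J(T^g,g_-,g_+^{-1})=(\det g)^e\,J(T,\mathbf I,\mathbf I)\qquad(g\in\mathsf G). \tag{4}$$

**(b) Unstable.** There is a destabilizing subgroup $h\operatorname{diag}(t^{\theta_a})h^{-1}$, with $h\in\mathsf G$ and $\theta\in\mathbb Z^k$. Convergence as $t\to0$ to a point with $y=0$ means that:

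- $\sum_a\theta_a<0$, and $\theta_a=0$ for label $0$;
- $\theta_a\ge0$ if $w_a=\eta$, and $\theta_a\le0$ if $w_a=1$;
- $\theta_c\le\theta_a+\theta_b$ whenever $(T^h)_{ab}^c\ne0$.

**Lemma 3.** *Up to a null set, $M$ is a countable disjoint union of compact sets $K$ with the following property. There is an $\eta$-frame on $K$ that is a weighted frame at every point of $K$, and one $J$ as in (a) is nonzero throughout $K$. If $M$ is connected and analytic, one meromorphic frame serves for all $K$.*

*Proof.* By exhaustion, it suffices to find such a $K$ of positive measure inside any set $E$ of positive measure.

Pass to a subset on which the dimensions of the $\mathcal V_i$ are constant and fixed minors of their defining equations are nonzero. Cramer's rule then gives an $\eta$-frame with all weights $1$. Among all $\eta$-frames on positive-measure subsets of $E$, choose one of least cost. It exists because only finitely many linear programs occur.

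Suppose (b) holds on a set of positive measure. On a smaller such set $\theta$ is constant. By (T3), $h$ can be chosen as a piecewise smooth semialgebraic function of $T$. After shrinking the set again, $h$ extends to a smooth $\mathsf G$-valued function on a neighborhood of it.

Put $Z_a'=\sum_bh_{ba}Z_b$. Derivatives of $h$ enter the new structure functions only where $w_c\in\{w_a,w_b\}$. Since the weights are positive, (F2) is preserved and the new tensor is $T^h$. Completeness and (F1) are also preserved.

For small $\varepsilon>0$, the weights $w+\varepsilon\theta$ are admissible for $Z'$. Strict inequalities remain strict, and the tight ones are preserved by (b). The cost has decreased, a contradiction.

Thus (a) holds almost everywhere on the set carrying the frame. There are countably many choices of $J$, so one of them works on a compact set of density points of positive measure.

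If $M$ is connected and analytic, work over the fraction field $\mathbb K$ of its analytic functions. Linear algebra over $\mathbb K$ gives a complete meromorphic frame. Choose one of least cost with weights in $[\eta,1]$. Case (b) over $\mathbb K$ would give a cheaper one by the same calculation. So $J(T,\mathbf I,\mathbf I)$ is a nonzero meromorphic function, and it is finite and nonzero off a closed null set. ∎

From now on, implied constants may depend on $\eta$, the frame and the compact set, but not on $p$ or on the small parameter $\delta$. Put $N=\lceil1/\eta\rceil+1$.

### C. Construction of Large Rectangles

**Lemma 4.** *Take a frame with weights at least $\eta$ that is a weighted frame at every point of a compact set $K$. Let $z=(z_a)_{\ell(a)\ne0}$, and group these variables by label into $z^{(1)},\dots,z^{(n)}$. There are $c_0>0$ and maps*

$$\Phi_p(z)=\big(\phi_{p,1}(z^{(1)}),\dots,\phi_{p,n}(z^{(n)})\big),$$

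*smooth in $(p,z)$ near $K\times\{0\}$, with $\Phi_p(0)=p$. For $p\in K$ they satisfy $\partial_a\Phi_p(0)=Z_a(p)$ and*

$$\operatorname{dist}(\Phi_p(z),M)\lesssim\delta\qquad\text{whenever all }|z_a|\le c_0\delta^{w_a}. \tag{5}$$

*Proof.* Let $\Theta_p(z)\in M$ be obtained from $p$ by flowing along each $Z_a$ for time $z_a$, in a fixed order. Let $\phi_{p,i}(z^{(i)})$ be the $i$th block of $\Theta_p$ when all other groups of variables are zero. The derivative formula follows from (F1).

Fix $p\in K$ and $s\le1$. Say that a function $\varphi$ on $M$ has *order at least $s$* if $Z_{a_1}\cdots Z_{a_j}\varphi(p)=0$ for every word of total weight less than $s$, including the empty word. Such words contain no letter of label $0$.

By (F2) and the Leibniz rule, exchanging adjacent letters changes the value at $p$ by a combination of shorter words of no greater weight. So it suffices to test words sorted in any one order. In particular, $\varphi$ has order at least $s$ exactly when the Taylor series of $\varphi\circ\Theta_p$ has no monomial of weight less than $s$.

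Suppose $\varphi$ depends only on $x_i$. Sort the words so that letters with labels other than $i$ act first. By (F1), any word containing such a letter gives zero. So in this case it suffices to test the Taylor series of $\varphi\circ\phi_{p,i}$.

Since $\phi_{p,i}$ is an immersion at $0$, there are coordinates $(u^{(i)},v^{(i)})$ on $\mathbb R^{d_i}$ near $x_i(p)$ in which it is $z^{(i)}\mapsto(z^{(i)},0)$. They can be chosen with bounds uniform in $p$. By the previous paragraph, $u_a$ has order at least $w_a$, and every component of $v$ has order at least $1$.

Taylor's theorem now shows that

$$\zeta\mapsto\Big(\delta^{-w_a}\,u_a\big(\Theta_p((\delta^{w_b}\zeta_b)_b)\big)\Big)_a$$

is bounded in $C^2$ on $[-1,1]^{\dim z}$. It fixes $0$ and has differential $\mathbf I$ there. Its image therefore contains a fixed cube $[-c_0,c_0]^{\dim z}$.

Thus, for $z$ as in (5), some point of $M$ has $u=z$ and, again by Taylor's theorem, $v=O(\delta)$. The point $\Phi_p(z)$ has $u=z$ and $v=0$. ∎

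Thicken each factor of this rectangle by $\delta$. The result lies within $O(\delta^\eta)$ of $p$ and within $O(\delta)$ of $M$, and has

$$\text{volume}\ \gtrsim\ \delta^{D-k+|w|}. \tag{6}$$

### D. There Are No Larger Rectangles

**Lemma 5.** *Take $K$ and its frame from Lemma 3, and let $p\in K$. Every compact rectangle $A$ lying within $O(\delta^\eta)$ of $p$ and within $O(\delta)$ of $M$ satisfies*

$$\operatorname{vol}A\lesssim\delta^{D-k+|w|-D\eta}.$$

*Proof.* Assume $\operatorname{vol}A>0$. Near $p$, write $M$ as a graph $x''=F(x')$ with $x'\in\mathbb R^k$, and put $P=x''-F(x')$. Within distance $O(\delta^\eta)$ of $p$, a smooth function agrees in $C^1$ with its degree-$N$ Taylor polynomial up to $O(\delta)$. In particular, flat functions are $O(\delta)$ there. Let $\tilde P$ be the Taylor polynomial of $P$. Then $\tilde P=O(\delta)$ on $A$.

*Step 1: a polynomial parametrization.* In $A_i$, choose interpolation nodes for polynomials of degree at most $N$ that maximize the absolute value of the Vandermonde determinant. Their Lagrange polynomials $\psi_l$ satisfy $|\psi_l|\le1$ on $A_i$.

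Let $\hat A_i\supset A_i$ be the set where all $|\psi_l|\le1$, inside a cube of side $O(\delta^\eta)$ containing $A_i$. Interpolating in each block of variables gives $\tilde P=O(\delta)$ on $\prod_i\hat A_i$.

Apply (T1) to the rescaled set $\hat A_i$. We get boundedly many maps onto $\hat A_i$ whose derivatives of orders $1,\dots,N$ are $O(\delta^\eta)$. By the area formula, one of them has Jacobian $\gtrsim\operatorname{vol}A_i$ at some point. Restrict it to a cube of side $\delta^\eta$ with that point as a corner. Replace it by its Taylor polynomial of degree $N-1$ at that corner, which moves it by $O(\delta)$, and rescale the cube to $[0,1]^{d_i}$.

The product of these maps is a polynomial map $\Phi:[0,1]^D\to\mathbb R^D$ of bounded degree. Its $i$th block depends only on the $i$th block of variables, and

$$\|\nabla\Phi\|\lesssim\delta^\eta,\qquad \max|\det\nabla\Phi|\gtrsim\delta^{D\eta}\operatorname{vol}A,\qquad \|P\circ\Phi\|_{C^1}\lesssim\delta. \tag{7}$$

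For the last estimate, $\tilde P\circ\Phi$ is a polynomial of bounded degree and size $O(\delta)$, so its derivatives are also $O(\delta)$.

*Step 2: pulling back the frame.* Let $\Phi'$ be the $x'$ part of $\Phi$, and put $\Psi(z,u)=\Phi'(z)+\delta u$ on $[0,1]^{D+k}$. Let $\omega^1,\dots,\omega^k$ be the coframe dual to $Z$, in the coordinates $x'$. Replace its coefficients by their degree-$N$ Taylor polynomials, and let $\beta^a=\Psi^*\omega^a$. The structure equations and (F2) give

$$d\beta^c=-\tfrac12\sum_{a,b:\ w_c\le w_a+w_b}(\Gamma_{ab}^c\circ\Psi)\,\beta^a\wedge\beta^b+O(\delta). \tag{8}$$

Let $\mathbf B$ be the $k\times(D+k)$ coefficient matrix of the $\beta^a$. Its entries are polynomials of bounded degree.

By (7), varying the $i$th block of $z$ gives a tangent vector $v$ of $M$ with $dx_j(v)=O(\delta)$ for all $j\ne i$. By completeness, $(dx_j)_{j\ne i}$ is uniformly injective on the span of the fields whose label is not $i$. Together with (F1), this gives $\omega^a(v)=O(\delta)$ whenever $\ell(a)\ne i$. Hence

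$$\mathbf B=\big(\mathbf B_0+O(\delta)\ \big|\ \delta\mathbf\Omega\big).$$

Here $\mathbf\Omega$ and $\mathbf\Omega^{-1}$ are bounded. A row of $\mathbf B_0$ with label $i\geq1$ is supported on the $i$th block of columns, and rows with label $0$ vanish. Therefore, as quadratic forms,

$$\mathbf H:=\mathbf B\mathbf B^\top\ \asymp\ \mathbf H_0:=\mathbf B_0\mathbf B_0^\top+\delta^2\mathbf I. \tag{9}$$

The matrix $\mathbf H_0$ is block diagonal by labels. It equals $\delta^2\mathbf I$ on label $0$, and its eigenvalues lie between $\delta^2$ and $O(\delta^{2\eta})$.

The change of variables $x\mapsto(x',P(x))$ has Jacobian of absolute value $1$. So (7) also gives

$$|\det\nabla\Phi|\lesssim\delta^{D-k}\sqrt{\det\mathbf H}. \tag{10}$$

*Step 3: the brackets are bounded at a good point.* Apply Gram–Schmidt to the rows of $\mathbf B$ in order of decreasing weight. This gives $\mathbf B=\mathbf R\mathbf Q$, where $\mathbf Q$ has orthonormal rows and $R_{ca}=0$ if $w_a<w_c$. The inverse $\mathbf R^{-1}$ has the same zero pattern, and its norm is $O(1/\delta)$.

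The entries of $\mathbf Q$ are smooth, bounded by $1$, and belong to a fixed semialgebraic family. By (T3), each has boundedly many intervals of monotonicity on every axis-parallel segment. Hence $\int|\nabla\mathbf Q|\lesssim1$.

Also, a polynomial of bounded degree is comparable in absolute value to its maximum on three quarters of the cube, by the Remez inequality. We can therefore fix a point $(z,u)$ at which

$$|\nabla\mathbf Q|\lesssim1,\qquad |\det\nabla\Phi|\gtrsim\delta^{D\eta}\operatorname{vol}A. \tag{11}$$

Regard row $a$ of $\mathbf Q$ both as a one-form $q^a$ and as a vector $e_a$. Then $\beta^c(e_a)=R_{ca}$. Suppose $w_c=w_a+w_b$. Differentiate $q^c=\sum_{c'}(\mathbf R^{-1})_{cc'}\beta^{c'}$ and evaluate on $(e_a,e_b)$.

The terms containing $d\mathbf R^{-1}$ vanish, because $w_{c'}\ge w_c>\max(w_a,w_b)$ implies $R_{c'a}=R_{c'b}=0$. By (8), the other terms are, up to a total error $O(1)$,

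$$-(\mathbf R^{-1})_{cc'}\,\Gamma_{a'b'}^{c'}\,R_{a'a}R_{b'b},\qquad w_{c'}\ge w_c=w_a+w_b\ge w_{a'}+w_{b'}\ge w_{c'}.$$

All these inequalities must be equalities. Let $g$ be the block-diagonal part of $\mathbf R$ with respect to the weights, and evaluate $T$ at $\Psi(z,u)$. We have shown that

$$dq^c(e_a,e_b)=-(T^g)_{ab}^c+O(1).$$

By (11), $T^g$ is bounded.

*Step 4: the determinant.* On the block of weight $s$, the form $gg^\top$ is

$$\xi\mapsto\min_{\xi'}(\xi+\xi')^\top\mathbf H(\xi+\xi'),$$

where $\xi'$ is supported on weights greater than $s$. Apply the same construction to $\mathbf H_0$, and let $g_0$ be the positive square root of the resulting form. Then $g_0$ is block diagonal by both weights and labels, and equals $\delta\mathbf I$ on label $0$. Its eigenvalues lie between $\delta$ and $O(\delta^\eta)$.

By (9), $g^{-1}g_0$ and its inverse are bounded. So $T^{g_0}$ is bounded, and $\det g_0\asymp\sqrt{\det\mathbf H}$.

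Put $\hat g=\operatorname{diag}(\delta^{-w_a})g_0$, which lies in $\mathsf G$. Since $T$ is supported where $w_c=w_a+w_b$, we have $T^{\hat g}=T^{g_0}$. The eigenvalue bounds show that $\hat g_-$ and $\hat g_+^{-1}$ are bounded. Finally, $|J(T,\mathbf I,\mathbf I)|\gtrsim1$ near $K$. Identity (4) therefore gives $\det\hat g\lesssim1$, that is,

$$\sqrt{\det\mathbf H}\lesssim\delta^{|w|}.$$

Combine this with (10) and (11). ∎

We can now compare the frame on $K$ with $\lambda$. Take an optimal frame at $p\in K$ and replace each weight by its maximum with $\eta$. This preserves (F2) and adds at most $k\eta$ to the cost. Apply (6) to this frame on the compact set $\{p\}$, compare with Lemma 5, and let $\delta\to0$. We obtain

$$\lambda(p)\le|w|\le\lambda(p)+2D\eta\qquad(p\in K). \tag{12}$$

Letting $\eta\to0$ shows that $\lambda$ is measurable. If $M$ is connected and analytic, Lemma 3 and (12) show that $\lambda$ almost everywhere equals the least cost of a complete meromorphic frame. This proves the second part of Theorem 2.

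### E. Proof of the Limits in Theorem 2

Choose finitely many disjoint compact subsets $K_j$ of the sets in Lemma 3. We require that their probabilities $p_j$ sum to at least $1-\eta$, and that $f$ is positive and continuous at each of their points. Let $\lambda_j$ be the cost of the frame on $K_j$. By (12),

$$\sum_jp_j\lambda_j=\mathbb E\lambda(X)+O(\eta).$$

Constants in terms written $O(\eta)$ depend only on $D$. Since $C_m\le G_m$, it suffices to bound $C_m$ from below and $G_m$ from above.

**Converse.** Given $X\in\bigcup_jK_j$, every quantization cell has probability $O(m^{-k})$. Hence

$$H(\langle X\rangle_m)\ge(1-\eta)k\log m-O(1).$$

Group the cells into blocks with $\lceil m^{1-\eta}\rceil$ cells per side, and let $S$ be the block containing $X$. By (A1), $H(S)\le D\eta\log m+O(1)$.

Let $W$ make the quantized sources conditionally independent. Blocks are rectangles, so the conditional law given $(W,S)$ is still a product. Its support is a rectangle of cells, each of which meets $M$.

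If the block meets $K_j$, Lemma 5 with $\delta=1/m$ bounds the number of these cells by $O(m^{k-\lambda_j+D\eta})$. In every case there are $O(m^D)$ of them. Consequently,

$$H(\langle X\rangle_m\mid W,S)\le\Big(\sum_jp_j(k-\lambda_j)+O(\eta)\Big)\log m+O(1).$$

Since $I(\langle X\rangle_m;W)\ge H(\langle X\rangle_m)-H(S)-H(\langle X\rangle_m\mid W,S)$, we obtain

$$\liminf_{m\to\infty} C_m/\log m\ge\mathbb E\lambda(X)-O(\eta).$$

**Achievability.** Put $\delta=m^{-1-\eta}$. For $p\in K_j$, draw $z$ uniformly from the box in (5) and put $\tilde X=\Phi_p(z)$. The blocks of $\tilde X$ are independent. Let $X'$ be the nearest point of $M$ to $\tilde X$. Then $|X'-\tilde X|\le\rho$, where $\rho$ is a fixed multiple of $\delta$.

As $z\to0$, the map $p\mapsto X'$ tends to the identity in $C^1$ near $K_j$. Suppose $p$ is distributed according to the restriction of $f$ to $\bigcup_jK_j$. Change of variables, continuity of $f$, and disjointness of the $K_j$ show that the resulting subprobability law of $X'$ has density at most $(1+o(1))f$.

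Call $\tilde X$ *interior* if each scalar coordinate is farther than $2\rho$ from $m^{-1}\mathbb Z$. This is a product event. On it, the cell of $\tilde X$ contains the ball of radius $\rho$ about $X'$.

The probability that $\tilde X$ is not interior is $o(1)$. Indeed, a coordinate of $X'$ must then lie within $3\rho=o(1/m)$ of $m^{-1}\mathbb Z$. By (A3), the same event for $X$ has probability $o(1)$.

Let $\pi$ be the law of $\langle X\rangle_m$, and define the product subprobability

$$\mu_p(q)=\mathbb P(\tilde X\text{ is interior and lies in cell }q\mid p).$$

It has three properties:

1. $\sum_j\int_{K_j}\mu_p(q)f(p)\,dp\le(1+o(1))\pi(q)$, uniformly in $q$.
2. If $\mu_p(q)>0$, then $\pi(q)\gtrsim\delta^k$. This holds because $q$ contains the ball of radius $\rho$ about $X'$.
3. For $p\in K_j$, we have $\mu_p(q)\lesssim m^{-(k-\lambda_j-k\eta)}$. Indeed, the preimage of $q$ under $\Phi_p$ has diameter $O(1/m)$. Its probability is therefore $\lesssim\prod_{\ell(a)\ne0}m^{-1}\delta^{-w_a}$.

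Draw $N_j=\lceil m^{\lambda_j+3k\eta}\rceil$ independent centers $p_{jl}$ from the law of $X$ conditioned on $K_j$, and put

$$\nu=(1-\eta)\sum_j\frac{p_j}{N_j}\sum_{l=1}^{N_j}\mu_{p_{jl}}.$$

Only $O(m^D)$ cells can receive mass. For each of them, properties 1–3 show that $\nu(q)/\pi(q)$ is a sum of independent nonnegative terms of size $O(m^{-k\eta})$, with total mean at most $1-\eta/2$. By the Chernoff bound and a union bound, $\nu\le\pi$ with probability tending to $1$.

The total mass of $\nu$ has mean at least $(1-\eta)^2-o(1)$ and variance $o(1)$. So we may fix centers for which $\nu\le\pi$ and $\nu$ has mass at least $1-3\eta$.

Now write $\pi=\nu+(\pi-\nu)$. On the first part, let $W=(j,l)$ identify the product component. On the second part, let $W$ be a flag together with the entire cell. This reproduces $\pi$ exactly and makes the sources conditionally independent.

Describing the cell on the second part contributes at most $H(\langle X\rangle_1)+3\eta D\log(m+2)$ to the entropy. Hence

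$$G_m\le H(W)\le\sum_jp_j\log N_j+3\eta D\log m+O(1)=\big(\mathbb E\lambda(X)+O(\eta)\big)\log m+O(1).$$

Letting $m\to\infty$ and then $\eta\to0$ completes the proof. ∎
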